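\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}

\allowdisplaybreaks

\title{\bf Keeping an Allocation Fair Online Without Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When indivisible goods arrive one at a time, keeping the allocation envy-free up to one good (EF1) requires reassigning some earlier goods.
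He, Procaccia, Psomas, and Zeng showed that $O(T^{3/2})$ such adjustments suffice for $T$ goods if utilities are additive.
We determine the optimal number of adjustments for arbitrary monotone utilities and any fixed number of agents: it is $\Theta(T^2)$ for deterministic algorithms and $\Theta(T^{3/2})$ for randomized ones.
Both lower bounds already hold for coverage functions, and we obtain matching bounds for envy-freeness up to $k$ goods as well.
Our algorithm rests on a result of independent interest: for any monotone utilities, a uniformly random allocation of $m$ goods can be made EF1 by moving $O(\sqrt{m})$ goods in expectation, in expected polynomial time.
\end{abstract}

\section{Introduction}

How to share resources among people with different preferences is an old question in economics, and it has become an active one in computer science \cite{Survey23}.
If the resources are indivisible, some envy may be unavoidable.
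The standard requirement is therefore \emph{envy-freeness up to one good (EF1)}, under which any envy must vanish once a suitable good is taken out of the envied bundle \cite{Budish11,Lipton04}.
One reason for its popularity is that it asks very little of the preferences.
The envy-cycle algorithm of Lipton et al.~\cite{Lipton04} finds an EF1 allocation for all \emph{monotone} utilities, so goods may be substitutes or complements in arbitrary ways.

In many applications, the goods are not all present at the outset.
A university buys instruments for its laboratories over many years, and a library system keeps acquiring titles for its branches.
The allocation should be fair at all times, which is impossible if decisions are irrevocable.
He, Procaccia, Psomas, and Zeng~\cite{He19} therefore allowed earlier goods to be reassigned, and asked how many such \emph{adjustments} are needed to maintain EF1 while $T$ goods arrive.
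Starting afresh after every arrival costs $O(T^2)$ adjustments.
For additive utilities, they proved that the answer is $\Theta(T)$ with two agents, and that it lies between $\Omega(T)$ and $O(T^{3/2})$ with more agents.

Additivity is doubtful in the examples above, since the worth of an instrument or a book depends on what the recipient already has.
It is also essential to the $O(T^{3/2})$ bound, which comes from round-robin picking.
The envy-cycle algorithm does handle goods one at a time without additivity, but it passes entire bundles from agent to agent, so one arrival can move every good.
To our knowledge, no bound better than $O(T^2)$ has been available even for two agents with submodular utilities.
Is a quadratic number of adjustments necessary?
Does randomization help?
And how much is saved by tolerating envy up to several goods?

\subsection{Our Results}

We answer these questions for every fixed number $n \ge 2$ of agents.
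The model is described in Section~\ref{sec:prelim}, and our bounds are collected in Table~\ref{tab:results}.

\begin{table}[tb]
\centering
\begin{tabular}{c|c||c|c}
fairness & utilities & deterministic & randomized \\ \hline\hline
EF1 & coverage, submodular, or monotone
 & $\Theta(T^2)$ (Thms.~\ref{thm:det-upper}, \ref{thm:cov-det})
 & $\Theta(T^{3/2})$ (Thms.~\ref{thm:rand-upper}, \ref{thm:cov-rand}) \\ \hline
EF$k$ & monotone
 & $\Theta(T^2/k)$ (Thms.~\ref{thm:det-upper}, \ref{thm:efk})
 & $\Theta(T^{3/2}/k)$ (Thms.~\ref{thm:rand-upper}, \ref{thm:efk})
\end{tabular}
\caption{Optimal number of adjustments for $T$ goods and a fixed number $n \ge 2$ of agents. In the last row, the deterministic lower bound assumes $k \le T/(6n)$ and the randomized one assumes $k \le \sqrt{T/n}/8$.}
\label{tab:results}
\end{table}

In Section~\ref{sec:random}, we prove our main structural result, which does not involve time.
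Suppose that each of $m$ goods is handed to a uniformly random agent.
We show that for any monotone utilities, this allocation can be turned into an EF1 allocation by moving at most $7n^2\sqrt{m\ln n}$ goods in expectation.
No bound on marginal utilities is assumed, and the EF1 allocation can be found in expected polynomial time when $n$ is fixed.
The dependence on $m$ is optimal.

In Section~\ref{sec:upper}, we turn this into an online algorithm with $O(T^{3/2})$ expected adjustments.
Thus, with randomization, the exponent that He et al.\ obtained for additive utilities is attainable for all monotone utilities.
We also obtain a randomized EF1 rule whose outputs on \emph{any} two utility profiles differ in only $O(\sqrt m)$ goods in expectation.

In Section~\ref{sec:lower}, we show that nothing better is possible.
Deterministic algorithms need $\Omega(T^2)$ adjustments and randomized algorithms need $\Omega(T^{3/2})$, even for coverage functions in which no element is covered by more than two goods.
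For two agents, this contrasts with the linear bound in the additive case.
We then prove that for monotone utilities, relaxing EF1 to envy-freeness up to $k$ goods (EF$k$) saves a factor of $\Theta(k)$, and that a multiplicative relaxation saves nothing further.

Our bounds are tight in $T$ and $k$, but not in $n$.
Our lower bounds use non-additive utilities and do not bear on the additive case.

\subsection{Additional Related Work}

Most work on online fair division treats assignments as final.
Benad\`e et al.~\cite{Benade18} studied how slowly envy can be made to grow in that case, and Elkind et al.~\cite{Elkind25} asked when EF1 can hold after every arrival if the future is known.
Other ways of relaxing irrevocability include holding goods in a reordering buffer \cite{Buffers26} and replacing an agent's goods by better ones \cite{HuangTeh26}.
The sensitivity of EF1 to changes in utilities was examined in \cite{Fragility26}.
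That paper exhibits an EF1 allocation for two additive agents such that, after an arbitrarily small change in one value, restoring EF1 requires moving $\lfloor m/3\rfloor$ goods.
Our Corollary~\ref{cor:stable} shows that a suitable random choice of EF1 allocation avoids this behavior for every change fixed in advance.

Our proofs use several known ideas.
The trimming procedure in Section~\ref{sec:trim} is deferred acceptance \cite{GaleShapley62} in the salary-adjustment form of Crawford and Knoer~\cite{CrawfordKnoer81}, with removed goods in the role of money.
Removing goods from given bundles until they can be matched to the agents also appears in the work of Caragiannis, Gravin, and Huang~\cite{CGH19}.
The coupling in Section~\ref{sec:couple} is due to Marton~\cite{Marton86}.
Efficient versions of concentration of measure and of such couplings were developed by Etesami et al.~\cite{EMM20} and Beigi et al.~\cite{BEMN25}; we include a proof of the version that we need.
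Finally, Dupr\'e la Tour and Fujii~\cite{DupreFujii25} applied concentration to non-additive fair division, measuring envy in units of the largest marginal utility.
We apply it to distances between bundles instead, which is why we obtain exact EF1 without bounding the marginals.

\section{Preliminaries} \label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $M$ of $m \ge 1$ goods.
Agent $i$ has a utility function $u_i:2^M\to\mathbb{R}_{\ge0}$ with $u_i(\emptyset)=0$.
All utility functions are \emph{monotone}, that is, $u_i(S)\le u_i(S')$ whenever $S\subseteq S'$.
We call $u$ a \emph{pairwise coverage function} if
\[
u(S)=\sum_{g\in S}w(g)-\sum_{\{g,h\}\subseteq S}c(\{g,h\}),
\]
where $c\ge0$ is defined on pairs of distinct goods and $\sum_{h\ne g}c(\{g,h\})\le w(g)$ for every good $g$.
Such a function is a weighted coverage function: each pair $\{g,h\}$ shares an element of weight $c(\{g,h\})$, and each good has a private element that brings its total weight to $w(g)$.
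In particular, it is monotone and submodular.

A \emph{partial allocation} $\cA=(A_1,\dots,A_n)$ consists of disjoint bundles of goods, and it is an \emph{allocation} if the bundles cover $M$.
It is \emph{EF$k$} if for all $i,j\in N$, there is a set $R\subseteq A_j$ with $|R|\le k$ and $u_i(A_i)\ge u_i(A_j\setminus R)$.
The \emph{distance} $d(\cA,\cB)$ is the number of goods that are assigned in both $\cA$ and $\cB$, but to different agents.
A \emph{uniformly random allocation} gives each good to a uniformly random agent, independently of the other goods.

In the online problem, goods $g_1,\dots,g_T$ arrive in order.
When $g_t$ arrives, the algorithm gains access to the utilities of all subsets of $M_t=\{g_1,\dots,g_t\}$ and outputs an allocation $\cA^t$ of $M_t$.
It \emph{maintains EF$k$} if every $\cA^t$ is EF$k$, and its number of \emph{adjustments} is $\sum_{t=2}^T d(\cA^{t-1},\cA^t)$.
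Note that at least $d(\cA^s,\cA^t)$ adjustments are made between times $s$ and $t$.
A randomized algorithm must maintain EF$k$ with probability one.
We measure its expected number of adjustments on an instance chosen before its coins are tossed (an \emph{oblivious} adversary).
Our algorithms do not need to know $T$, while our lower bounds hold even if $T$ is known.
In running times, a utility query, an arithmetic operation, and a draw from an explicitly given distribution each count as one step.

We will use the envy-cycle algorithm in the following form.

\begin{proposition}[Lipton et al.~\cite{Lipton04}] \label{prop:lipton}
Given an EF1 partial allocation $(Z_1,\dots,Z_n)$, one can compute in polynomial time an EF1 allocation $\cB$ and a permutation $\pi$ of $N$ such that $Z_{\pi(i)}\subseteq B_i$ for all $i\in N$.
\end{proposition}

\begin{proof}
While some agents form a cycle in which each envies the next, give each of them the next agent's bundle.
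This preserves EF1 and reduces the number of ordered pairs $(i,j)$ such that $i$ envies $j$.
Once no cycle remains, some agent is envied by nobody, and adding an unassigned good to her bundle preserves EF1.
Repeat until all goods are assigned.
Bundles only grow and change hands, which yields $\pi$.
\end{proof}

\section{Making a Random Allocation Fair} \label{sec:random}

The goal of this section is to establish the following theorem.

\begin{theorem} \label{thm:random}
There is a randomized algorithm that, given monotone utilities and a uniformly random allocation $\cX$, returns an EF1 allocation $\cB$ with
\[
\E[d(\cX,\cB)]\le 7n^2\sqrt{m\ln n}.
\]
Its expected running time is $n!\cdot\mathrm{poly}(n,m)$.
\end{theorem}

The factor $\sqrt m$ is necessary for every fixed $n$.
Indeed, if $u_i(S)=|S|$ for all $i$, then no bundle in an EF1 allocation has more than $\lceil m/n\rceil$ goods, and the expected excess of $|X_1|$ over this number is $\Omega(\sqrt m)$.

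The proof has three steps.
First, we show that EF1 is within reach if each bundle has a large subset that no agent prefers to any of the original bundles.
Second, we use concentration of measure to find such subsets in a random allocation.
These two steps produce an EF1 allocation that is close to $\cX$ only \emph{after the bundles are permuted}, and a permutation may move all of the goods.
In the third step, we apply concentration again to get rid of the permutation.

\subsection{Trimming the Bundles} \label{sec:trim}

In the procedure below, the agents compete for the bundles by offering to accept smaller and smaller parts of them.
The competition stops as soon as the last bundle attracts an offer, and this limits how far any bundle is trimmed.

\begin{lemma} \label{lem:trim}
Let $\cX$ be an allocation, and let $Y_j\subseteq X_j$ for $j\in N$ be sets such that
\begin{equation} \label{eq:low}
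u_i(Y_j)\le u_i(X_\ell)\qquad\text{for all } i,j,\ell\in N.
\end{equation}
Then one can compute in polynomial time an EF1 allocation $\cB$ and a permutation $\pi$ of $N$ such that $Y_{\pi(i)}\subseteq B_i$ for all $i\in N$.
\end{lemma}

\begin{proof}
For each index $j$, fix a chain $Y_j=Z_j^0\subset Z_j^1\subset\dots\subset Z_j^{r_j}=X_j$ that adds one good at a time.
Each agent $i$ lists all pairs $(j,t)$ with $0 \le t \le r_j$ in non-increasing order of $u_i(Z_j^t)$, breaking ties in favor of larger $t$.
By monotonicity, $(j,r_j)$ is the first pair with index $j$ on every list.

Initially all agents are free.
As long as there is a free agent, one such agent proposes the next pair $(j,t)$ on her list.
If no agent holds a pair with index $j$, she now holds $(j,t)$.
If another agent holds $(j,t')$ with $t'>t$, then that agent becomes free and the proposer holds $(j,t)$.
Otherwise, the proposer stays free.
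Observe that once $(j,t)$ has been proposed, some pair $(j,t'')$ with $t''\le t$ is held at all later times.
A free agent cannot have exhausted her list, since all $n$ indices would then be held by the other $n-1$ agents.
Hence the process ends after at most $n(m+n)$ proposals, with the agents holding distinct indices.
Let $C_i$ be the set $Z_j^t$ corresponding to the pair that agent $i$ holds; this pair is her most recent proposal.

Let $\ell$ be the index in the final proposal.
This proposal left no agent free, so it was the first proposal with index $\ell$, and hence it was $(\ell,r_\ell)$.
It follows that on the list of each agent $i$, the pair $(\ell,r_\ell)$ is either the pair she holds or a later one.
Thus $u_i(C_i)\ge u_i(X_\ell)$ for all $i$.

We claim that $(C_1,\dots,C_n)$ is EF1.
Consider an agent $i$ and another agent who holds $(j,t)$.
If $t=0$, then \eqref{eq:low} gives $u_i(C_i)\ge u_i(X_\ell)\ge u_i(Z_j^0)$, so there is no envy.
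If $t\ge1$, then $(j,t-1)$ was never proposed, so it comes after the pair held by $i$ on her list.
Hence $u_i(C_i)\ge u_i(Z_j^{t-1})$, and $Z_j^{t-1}$ is $Z_j^t$ with one good removed.
This proves the claim.
Each $Y_j$ is contained in a different one of $C_1, \dots, C_n$, so Proposition~\ref{prop:lipton} completes the proof.
\end{proof}

\subsection{Steering a Random Vector} \label{sec:couple}

Concentration of measure says that a random vector is close to any event that is not too unlikely.
We need an efficient version in which the event is described by a randomized procedure.
A \emph{test} is a randomized procedure that, on a given input, either rejects or accepts with some output.

\begin{lemma} \label{lem:couple}
Let $\lambda$ be a distribution with full support on a set $\Omega$ of size at most $n$, and let $\mu=\lambda^m$.
Suppose that on an input $z\sim\mu$, a test accepts with probability $\alpha>0$ and has expected running time $C$.
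Then there is a randomized procedure that, given $x\sim\mu$, returns a vector $y\in\Omega^m$ and an output $o$ such that:
\begin{enumerate}
\item[(a)] $(y,o)$ is distributed as the input $z\sim\mu$ and the output of the test, conditioned on acceptance;
\item[(b)] the expected number of coordinates in which $x$ and $y$ differ is at most $\sqrt{\frac m2\ln\frac1\alpha}+\frac{\sqrt m}{2}$;
\item[(c)] the expected running time is $\mathrm{poly}(n,m)\cdot(C+1)/\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a prefix $p\in\Omega^t$, let $\mu(p)$ be the probability that $z \sim \mu$ starts with $p$, and let $\alpha(p)$ be the acceptance probability given this event.
Let $\nu$ be the distribution of $z$ conditioned on acceptance, so that $p$ has probability $\mu(p)\alpha(p)/\alpha$ under $\nu$.
If $\alpha(p)>0$ and $t<m$, write $\nu_p$ for the distribution under $\nu$ of the coordinate that follows $p$.
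Let $L=nm$.

We choose $y_1,\dots,y_m$ in order.
Suppose that $p=(y_1,\dots,y_{t-1})$ has been chosen and $\alpha(p)>0$.
Repeatedly extend $p$ by independent draws from $\lambda$ and run the test, until $L$ runs have accepted.
The $t$-th coordinates of the accepted inputs are $L$ independent samples from $\nu_p$; let $\hat\nu$ be their empirical distribution.
With probability $\min\{1,\hat\nu(x_t)/\lambda(x_t)\}$, set $y_t=x_t$.
Otherwise, draw $y_t$ with probabilities proportional to $\max\{\hat\nu-\lambda,0\}$.
After $y_m$ has been chosen, run the test on $y$ until it accepts, and let $o$ be its output.

(a) The coordinate $x_t$ has distribution $\lambda$ and is independent of $p$ and $\hat\nu$.
Therefore, given $p$ and $\hat\nu$, the value $y_t$ has distribution $\hat\nu$, and it differs from $x_t$ with probability $\TV(\hat\nu,\lambda)$, the total variation distance.
Since $\E[\hat\nu\mid p]=\nu_p$, the distribution of $y_t$ given $p$ is exactly $\nu_p$.
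In particular, the extended prefix again has positive acceptance probability.
It follows that $y\sim\nu$, and the final runs give $o$ the correct conditional distribution.

(b) Bounding the mean absolute error of each $\hat\nu(a)$ by its standard deviation, we get
\[
\E[\TV(\hat\nu,\nu_p)\mid p]\le\frac12\sum_{a\in\Omega}\sqrt{\frac{\nu_p(a)}{L}}\le\frac12\sqrt{\frac nL}=\frac1{2\sqrt m}.
\]
These terms contribute at most $\sqrt m/2$ over the $m$ coordinates.
Next, let $\KL$ denote relative entropy, and let $p_t=(y_1,\dots,y_{t-1})$.
Pinsker's inequality, the concavity of the square root, and the chain rule \cite{CoverThomas06} give
\[
\sum_{t=1}^m\E[\TV(\nu_{p_t},\lambda)]
\le\sum_{t=1}^m\E\Big[\sqrt{\tfrac12\KL(\nu_{p_t}\,\|\,\lambda)}\Big]
\le\sqrt{\frac m2\sum_{t=1}^m\E[\KL(\nu_{p_t}\,\|\,\lambda)]}
=\sqrt{\frac m2\KL(\nu\,\|\,\mu)}.
\]
Since $\nu(z)\le\mu(z)/\alpha$ for all $z$, we have $\KL(\nu\,\|\,\mu)\le\ln(1/\alpha)$.
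The triangle inequality for $\TV$ now yields (b).

(c) Let $C(p)$ be the expected running time of the test on a random extension of $p$.
Given $p$, the expected time spent in the test until one run accepts is $C(p)/\alpha(p)$.
Averaging over the prefixes of a fixed length gives
\[
\sum_{p:\,\alpha(p)>0}\frac{\mu(p)\alpha(p)}{\alpha}\cdot\frac{C(p)}{\alpha(p)}\le\frac C\alpha.
\]
Similarly, the expected number of runs per acceptance is at most $1/\alpha$.
The procedure waits for $mL+1$ acceptances in total, which proves (c).
\end{proof}

Our first use of Lemma~\ref{lem:couple} is to find the sets required in Lemma~\ref{lem:trim}.
For each agent, we steer each bundle to a set that is unusually bad for her.
Thanks to monotonicity, we may ignore the goods that the steering adds and carry out only the removals.

\begin{lemma} \label{lem:cores}
There is a randomized procedure that, given a uniformly random allocation $\cX$, computes sets $Y_j\subseteq X_j$ for $j \in N$ in expected time $\mathrm{poly}(n,m)$ such that \eqref{eq:low} holds with probability at least $1/2$ and
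\[
\E\Big[\sum_{j\in N}|X_j\setminus Y_j|\Big]\le3n^2\sqrt{m\ln n}.
\]
\end{lemma}

\begin{proof}
In this proof, a \emph{random set} contains each good independently with probability $1/n$.
Each $X_j$ is a random set, and we identify sets with their indicator vectors.
Let $a=4n^2$ and $K=2a^2=32n^4$.
For agent $i$, consider the test that, on input $S$, draws $K-1$ independent random sets and accepts if none of them has a smaller utility for $i$ than $S$.
If $S$ is itself a random set, then by symmetry the test accepts with probability at least $1/K$.
For each $i,j\in N$, apply Lemma~\ref{lem:couple} to this test and the input $X_j$, and let $S_{i,j}$ be the resulting set.
Define
\[
Y_j=X_j\cap\bigcap_{i\in N}S_{i,j}.
\]
The expected running time is polynomial.
Since $\ln K\le9\ln n$ and $n\ge2$, we have
\[
\E[|X_j\setminus S_{i,j}|]\le\sqrt{\tfrac92\,m\ln n}+\tfrac12\sqrt m\le3\sqrt{m\ln n}.
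\]
Summing over $i$ and $j$ gives the claimed bound on the expectation.

It remains to consider \eqref{eq:low}.
Let $\tau_i$ be the smallest number such that a random set $S$ satisfies $u_i(S)\le\tau_i$ with probability at least $1/a$; this number is used only in the analysis.
By minimality, $\Pr[u_i(X_\ell)<\tau_i]\le1/a$ for all $i, \ell \in N$.
If the test for agent $i$ accepts a set with utility greater than $\tau_i$, then all $K$ sets involved have utility greater than $\tau_i$.
Hence, by Lemma~\ref{lem:couple}(a),
\[
\Pr[u_i(S_{i,j})>\tau_i]\le K\Big(1-\frac1a\Big)^K\le2a^2e^{-2a}\le\frac1a,
\]
where we used $e^{2a}\ge(2a)^4/24\ge2a^3$.
By the union bound, with probability at least $1-2n^2/a=1/2$, we have
\[
u_i(Y_j)\le u_i(S_{i,j})\le\tau_i\le u_i(X_\ell)
\]
for all $i,j,\ell\in N$.
\end{proof}

\subsection{Removing the Permutation}

We have no control over the permutation in Lemma~\ref{lem:trim}.
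However, by symmetry, the bundles of a random allocation already belong to the right agents with a probability that depends only on $n$.
We can therefore steer the allocation into this event before trimming it.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Consider the following procedure, whose input is a uniformly random allocation $\cX'$.
Compute sets $Y_j\subseteq X'_j$ by Lemma~\ref{lem:cores}, and check whether \eqref{eq:low} holds for them.
If it does, the procedure \emph{succeeds} and computes $\cB$ and $\pi$ by Lemma~\ref{lem:trim}.
Let $D=\sum_j|X'_j\setminus Y_j|$.
The probability of success is at least $1/2$, so
\[
\E[D\mid\text{success}]\le6n^2\sqrt{m\ln n}.
\]
Upon success, the distance between $\cB$ and $(X'_{\pi(1)},\dots,X'_{\pi(n)})$ is at most $D$.

We now define a test whose input is an allocation $\cZ$, viewed as a vector in $N^m$.
The test draws a uniformly random permutation $\rho$ of $N$, defines $\cX'$ by $X'_{\rho(i)}=Z_i$ for all $i$, and runs the procedure on $\cX'$.
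It accepts with output $\cB$ if the procedure succeeds and $\pi=\rho$.
In that case, $\cB$ is EF1 and $d(\cZ,\cB)\le D$.

Suppose that $\cZ$ is uniformly random.
Then $\cX'$ is uniformly random and independent of $\rho$, so the whole run of the procedure is independent of $\rho$.
Given any successful run, the test therefore accepts with probability exactly $1/n!$.
This has two consequences.
First, the acceptance probability satisfies $\alpha\ge1/(2\cdot n!)\ge n^{-n}$.
Second, conditioning on acceptance gives $D$ the same distribution as conditioning on success.

Apply Lemma~\ref{lem:couple} to this test and the given allocation $\cX$.
We obtain an allocation $\cZ$ and an EF1 allocation $\cB$ in expected time $n!\cdot\mathrm{poly}(n,m)$.
By part (a) of that lemma, $\E[d(\cZ,\cB)]\le6n^2\sqrt{m\ln n}$.
By part (b),
\[
\E[d(\cX,\cZ)]\le\sqrt{\tfrac12\,mn\ln n}+\tfrac12\sqrt m\le n^2\sqrt{m\ln n}.
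\]
Adding the two bounds proves the theorem.
\end{proof}

\section{Upper Bounds} \label{sec:upper}

We now return to the online problem.
For deterministic algorithms, it will turn out that periodic recomputation is already optimal.

\begin{theorem} \label{thm:det-upper}
For monotone utilities and any $k\ge1$, there is a deterministic algorithm that maintains EF$k$ with at most $T^2/k$ adjustments.
\end{theorem}

\begin{proof}
Whenever $t$ is a multiple of $k$, compute an EF1 allocation of $M_t$ by applying Proposition~\ref{prop:lipton} to empty bundles.
At all other times, give the new good to an arbitrary agent and change nothing else.
Every allocation produced consists of an EF1 partial allocation and at most $k-1$ further goods, so it is EF$k$ by monotonicity.
There are at most $T/k$ recomputations, and each makes at most $T$ adjustments.
\end{proof}

A randomized algorithm can do better by keeping one random allocation in the background.
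If every recomputed allocation is close to it, then consecutive ones are close to each other, regardless of how the new goods have changed the agents' preferences among bundles.

\begin{theorem} \label{thm:rand-upper}
For monotone utilities and any $k\ge1$, there is a randomized algorithm that maintains EF$k$ with at most $14n^2\sqrt{\ln n}\cdot T^{3/2}/k$ adjustments in expectation.
For fixed $n$, it runs in expected polynomial time.
\end{theorem}

\begin{proof}
Give each arriving good a permanent label drawn independently and uniformly from $N$.
Let $\cX^t$ be the allocation of $M_t$ that assigns each good to its label.
When $t$ is a multiple of $k$, let $\cA^t$ be the result of applying Theorem~\ref{thm:random} to $\cX^t$.
At all other times, assign the new good to its label and change nothing else.
As in the proof of Theorem~\ref{thm:det-upper}, every $\cA^t$ is EF$k$.

Adjustments occur only when $t$ is a multiple of $k$.
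A good that is moved at such a time disagrees with its label in $\cA^{t-1}$ or in $\cA^t$.
The goods that arrived after time $t-k$ agree with their labels in $\cA^{t-1}$, so
\[
d(\cA^{t-1},\cA^t)\le d(\cA^{t-k},\cX^{t-k})+d(\cA^t,\cX^t),
\]
where the first term on the right is zero if $t=k$.
The labels are independent of the utilities, so by Theorem~\ref{thm:random}, the right-hand side has expectation at most $14n^2\sqrt{T\ln n}$.
Summing over the at most $T/k$ recomputations gives the bound.
\end{proof}

This argument does not use any relation between the utilities at different times.
It therefore also applies when goods leave or when agents revise their utilities.
We record the underlying stability property.

\begin{corollary} \label{cor:stable}
There is a rule that maps a profile of monotone utilities and a random seed to an EF1 allocation, such that for any two profiles on the same $m$ goods, the allocations obtained from a common seed have expected distance at most $14n^2\sqrt{m\ln n}$.
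\end{corollary}

\begin{proof}
Let the seed consist of $\cX$ and the coins of the algorithm in Theorem~\ref{thm:random}, and apply the triangle inequality.
\end{proof}

\section{Lower Bounds} \label{sec:lower}

In each construction of this section, the goods arrive in phases.
The worth of a new good depends on which old goods accompany it, and this forces the algorithm to redistribute old goods.
Against a deterministic algorithm, the dependence is tailored to the current allocation.
Against a randomized algorithm, it is chosen at random, and we use the following consequence of the central limit theorem.
There is an absolute constant $\ell_0$ such that for every $\ell\ge\ell_0$, independent uniform signs $\xi_1,\dots,\xi_\ell\in\{-1,1\}$ satisfy
\begin{equation} \label{eq:clt}
\Pr\big[\xi_1+\dots+\xi_\ell\ge\sqrt\ell+2\big]\ge\frac17.
\end{equation}

\subsection{Coverage Utilities}

Let $P=\lfloor(T+1)/n\rfloor-1$.
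Phase $0$ brings a set $H_0$ of $n-1$ goods, and each phase $p\in\{1,\dots,P\}$ brings a set $H_p$ of $n$ goods.
Any remaining goods are worthless and arrive at the end, so we ignore them.
For each agent $i$ and each phase $p\ge1$, we will choose a set $R_{i,p}\subseteq H_0\cup\dots\cup H_{p-1}$.
Let $\varepsilon_p=(16nT)^{p-P-1}$, and define
\begin{equation} \label{eq:cov}
u_i(S)=|S|+\sum_{p=1}^P\varepsilon_p\,|S\cap H_p|\,\sigma_{i,p}(S),
\qquad\text{where}\qquad
\sigma_{i,p}(S)=p-2\,|S\cap R_{i,p}|.
\end{equation}
This is a pairwise coverage function.
To see this, take $w(h)=1+p\varepsilon_p$ for $h\in H_p$, take $c(\{g,h\})=2\varepsilon_p$ for $h\in H_p$ and $g\in R_{i,p}$, and take $c=0$ on all other pairs.
The values of $c$ at any one good sum to at most $2T\varepsilon_P\le1$.
Note also that the utilities revealed before phase $p$ do not depend on the sets $R_{i,q}$ with $q\ge p$.

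The $p$-th term of the sum in \eqref{eq:cov} has absolute value at most $2nT\varepsilon_p=\varepsilon_{p+1}/8$.
Hence the terms before the $p$-th have total absolute value at most $\varepsilon_p/4$, and the entire sum has absolute value at most $\varepsilon_{P+1}/4=1/4$.
Every agent therefore strictly prefers a larger bundle to a smaller one, so bundle sizes in an EF1 allocation differ by at most one.
At the end of phase $p$ there are $(p+1)n-1$ goods, which means that one agent has $p$ goods and every other agent has $p+1$.

The next lemma says that many goods must move if each agent would value the new goods less in her own bundle than in any other.

\begin{lemma} \label{lem:cov}
Let $\cA$ and $\cB$ be EF1 allocations at the end of phases $p-1$ and $p$, respectively, and let $D>0$.
If $\sigma_{i,p}(A_i)\le-D$ and $\sigma_{i,p}(A_j)\ge D$ for all distinct $i,j\in N$, then $d(\cA,\cB)\ge D/2$.
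\end{lemma}

\begin{proof}
Assume for contradiction that $2d(\cA,\cB)<D$, and let $i$ be the agent with $|B_i|=p$.
The set $R_{i,p}$ contains no good of phase $p$, so $\sigma_{i,p}(A_j)$ and $\sigma_{i,p}(B_j)$ differ by at most $2d(\cA,\cB)$ for every $j$.
The function $\sigma_{i,p}$ is integer-valued and does not decrease when goods are removed.
Thus $\sigma_{i,p}(B_i)\le-1$, while $\sigma_{i,p}(S)\ge1$ for every $j\ne i$ and $S\subseteq B_j$.

We claim that there is an agent $j\ne i$ such that for every $g\in B_j$, the $p$-th term of $u_i(B_j\setminus\{g\})$ exceeds the $p$-th term of $u_i(B_i)$ by at least $\varepsilon_p$.
If $B_i$ contains a good of $H_p$, then its term is at most $-\varepsilon_p$ and the other term is non-negative, so any $j \ne i$ works.
Otherwise, the term of $B_i$ is zero, and some agent $j \ne i$ has at least two of the $n$ goods in $H_p$.
One of them remains in $B_j\setminus\{g\}$, whose term is therefore at least $\varepsilon_p$.

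Both $B_i$ and $B_j\setminus\{g\}$ have $p$ goods, the terms after the $p$-th vanish, and the earlier terms change the comparison by at most $\varepsilon_p/2$.
Hence $u_i(B_j\setminus\{g\})>u_i(B_i)$ for every $g\in B_j$, contradicting EF1.
\end{proof}

\begin{theorem} \label{thm:cov-det}
For every $n\ge2$ and $T\ge5n$, every deterministic algorithm that maintains EF1 makes $\Omega(T^2/n^2)$ adjustments on some instance with pairwise coverage utilities.
\end{theorem}

\begin{proof}
Let $\cA$ be the algorithm's allocation at the end of phase $p-1$, and choose $R_{i,p}=A_i$ for each $i$.
Since $|A_i|\ge p-1$, we have $\sigma_{i,p}(A_i)\le-(p-2)$, while $\sigma_{i,p}(A_j)=p$ for $j\ne i$.
By Lemma~\ref{lem:cov}, each phase $p\ge3$ forces at least $(p-2)/2$ adjustments.
The total is at least $(P-1)(P-2)/4=\Omega(T^2/n^2)$.
\end{proof}

\begin{theorem} \label{thm:cov-rand}
For every fixed $n\ge2$, every randomized algorithm that maintains EF1 makes $\Omega(T^{3/2})$ adjustments in expectation on some instance with pairwise coverage utilities.
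\end{theorem}

\begin{proof}
Choose the sets $R_{i,p}$ independently, each as a uniformly random subset of $H_0\cup\dots\cup H_{p-1}$.
Fix $p>\ell_0$, and condition on the allocation $\cA$ at the end of phase $p-1$.
This allocation is independent of $R_{1,p},\dots,R_{n,p}$.
Let $\xi_{i,g}=-1$ if $g\in R_{i,p}$, and $\xi_{i,g}=1$ otherwise.
Then
\[
\sigma_{i,p}(A_j)=(p-|A_j|)+\sum_{g\in A_j}\xi_{i,g},
\qquad\text{where } p-|A_j|\in\{0,1\}.
\]
The $n^2$ sums corresponding to the pairs $(i,j)$ involve disjoint sets of signs, so they are independent.
Since $\sqrt{p-1}+2\ge\sqrt p+1$, it follows from \eqref{eq:clt} and symmetry that the hypothesis of Lemma~\ref{lem:cov} holds with $D=\sqrt p$ with probability at least $7^{-n^2}$.
The expected number of adjustments is therefore at least
\[
7^{-n^2}\sum_{p=\ell_0+1}^{P}\frac{\sqrt p}{2}=\Omega(T^{3/2}).
\]
This expectation is over both the instance and the algorithm's coins, so some fixed instance attains the bound.
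\end{proof}

These theorems also show that Corollary~\ref{cor:stable} is optimal for fixed $n$.
Suppose that a rule guarantees expected distance at most $s$ between any two profiles on $T$ goods.
At each time $t$, apply it with the same seed to the utilities $S\mapsto u_i(S\cap M_t)$, and disregard the goods that have not yet arrived.
This maintains EF1 with at most $Ts$ expected adjustments.
Hence $s=\Omega(\sqrt T)$, and $s=\Omega(T)$ if the rule is deterministic.

\subsection{Envy-Freeness up to $k$ Goods}

In the instances above, any allocation with nearly equal bundle sizes is EF2.
To handle larger $k$, we use a different construction, in which one agent regards the new goods as complements of certain old ones.

\begin{theorem} \label{thm:efk}
Let $n\ge2$ and $k\ge1$, and consider algorithms that maintain EF$k$ for monotone utilities.
\begin{enumerate}
\item[(a)] If $k\le T/(6n)$, then every deterministic algorithm makes $\Omega(T^2/(kn^2))$ adjustments on some instance.
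\item[(b)] If $k\le\sqrt{T/n}/8$ and $T/n$ is sufficiently large, then every randomized algorithm makes $\Omega(T^{3/2}/(kn^{3/2}))$ adjustments in expectation on some instance.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z=n(2k+1)\le3nk$ and $P=\lfloor T/z\rfloor$.
Each phase $p\in\{1,\dots,P\}$ brings a set $H_p$ of $z$ goods, and any remaining goods are worthless and arrive at the end.
For each phase $p$, we will choose an agent $s_p$ and a set $R_p$ of goods from earlier phases.
Define $u_i(S)=\sum_{p=1}^P(2T)^pf_{i,p}(S)$, where
\[
f_{i,p}(S)=
\begin{cases}
|S\cap H_p| & \text{if } i\ne s_p;\\
1+|S\cap R_p| & \text{if } i=s_p \text{ and } S\cap H_p\ne\emptyset;\\
0 & \text{otherwise.}
\end{cases}
\]
These utilities are monotone, and those revealed before phase $p$ do not depend on $s_p$ or $R_p$.
Each $f_{i,p}$ takes values in $\{0,\dots,T\}$.
Hence, among sets of goods from the first $p$ phases, agent $i$ strictly prefers a set with a larger value of $f_{i,p}$.

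Fix $p\ge2$, and write $s=s_p$ and $R=R_p$.
Let $\cA$ and $\cB$ be the algorithm's allocations at the end of phases $p-1$ and $p$, and let $j\ne s$.
Some bundle of $\cB$ has at least $2k+1$ goods of $H_p$.
Since $\cB$ is EF$k$ and agent $j$ compares bundles first by their numbers of such goods, $B_j$ has at least $k+1$ of them.
Removing at most $k$ goods from $B_j$ thus leaves a set on which $f_{s,p}$ is at least $1+|B_j\cap R|-k$.
On the other hand, $f_{s,p}(B_s)\le1+|B_s\cap R|$.
The EF$k$ condition for agent $s$ therefore implies that $|B_j\cap R|-|B_s\cap R|\le k$.
Moving one good changes this difference by at most two, so
\begin{equation} \label{eq:gap}
d(\cA,\cB)\ge\frac{|A_j\cap R|-|A_s\cap R|-k}{2}.
\end{equation}
In what follows, let $j$ be an agent with a largest bundle in $\cA$, so that $|A_j|\ge(p-1)z/n$.

(a) Choose any $s\ne j$, and let $R=A_j$.
By \eqref{eq:gap}, phase $p$ forces at least $((p-1)(2k+1)-k)/2\ge(p-1)k/2$ adjustments.
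Since $P\ge2$, the total is at least $kP(P-1)/4=\Omega(T^2/(kn^2))$.

(b) In each phase, choose $s$ uniformly from $N$ and $R$ uniformly among the sets of earlier goods, all independently.
Consider a phase with $(p-1)z\ge T/4$, and condition on $\cA$.
With probability at least $1/2$, we have $s\ne j$.
Given $s \ne j$, the difference $|A_j\cap R|-|A_s\cap R|$ equals $(|A_j|-|A_s|)/2\ge0$ plus half of a sum of $|A_j|+|A_s|\ge T/(4n)$ independent uniform signs.
By \eqref{eq:clt}, it is at least $\sqrt{T/n}/4$ with probability at least $1/7$.
In that event, \eqref{eq:gap} and the assumption on $k$ give $d(\cA,\cB)\ge\sqrt{T/n}/16$.

We have $T/z\ge\frac83\sqrt{T/n}$, so when $T/n$ is sufficiently large, there are at least $T/(2z)\ge T/(6nk)$ such phases.
The expected number of adjustments is thus at least
\[
\frac{T}{6nk}\cdot\frac1{14}\cdot\frac{\sqrt{T/n}}{16}=\Omega\Big(\frac{T^{3/2}}{kn^{3/2}}\Big),
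\]
and some fixed instance attains this bound.
\end{proof}

Theorem~\ref{thm:efk} remains true if, for some $\gamma\in(0,1]$, each agent only needs a $\gamma$ fraction of her utility for another bundle with up to $k$ goods removed.
Indeed, the utilities in the proof are integers, so we may replace each $u_i(S)$ by $\beta^{u_i(S)}-1$ with $\beta>1/\gamma$.
The relaxed condition for the new utilities then implies EF$k$ for the original ones.

\section{Conclusion and Future Work}

We have determined how many adjustments are needed to keep an allocation fair online when a fixed number of agents have non-additive utilities.
Pairwise overlaps between goods already make it asymptotically optimal for a deterministic algorithm to start afresh after every arrival.
Randomization saves a factor of $\Theta(\sqrt T)$ for all monotone utilities, because a random allocation is always close to an EF1 allocation.

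Several questions remain.
We have not optimized the dependence on the number of agents, and we do not know whether the factor $n!$ in the running time of Theorem~\ref{thm:random} can be replaced by a polynomial.
Our lower bounds leave room for better guarantees under gross substitutes utilities, and for multiplicative approximations of EF1 under submodular utilities.
Finally, one could assume that the whole instance is known in advance.
Fixing the coins in Theorem~\ref{thm:rand-upper} shows that $O(T^{3/2})$ adjustments then suffice without randomization, but our lower bounds no longer apply, and the right exponent is open.

\end{document}
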